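\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sy}{Sy}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Jordan--Kronecker invariants\\ of parabolic subalgebras}
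\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Jordan--Kronecker invariants of all parabolic subalgebras of the classical simple Lie algebras, and of the Borel subalgebras of all simple Lie algebras. Up to finitely many parabolic subalgebras of exceptional type, this solves a problem from the list of A.~Bolsinov, V.~Matveev, E.~Miranda and S.~Tabachnikov. In all the cases treated:
\begin{itemize}
\item each eigenvalue has one Jordan block, of size $2\times2$ or $4\times 4$;
\item the Kronecker indices solve an explicit combinatorial extremal problem.
\end{itemize}
We also find the Kronecker indices of every algebraic Lie algebra whose semi-invariants generate a polynomial ring.
\end{abstract}

\tableofcontents

\section{Introduction}

A covector $y$ on a Lie algebra $\g$ gives the skew-symmetric form $\cA_y(\xi,\eta)=\langle y,[\xi,\eta]\rangle$. For a generic pair $x,a\in\g^*$, the pencil spanned by $\cA_x$ and $\cA_a$ splits into Jordan and Kronecker blocks \cite{Thompson}. Their sizes are the Jordan--Kronecker (JK) invariants of $\g$, defined by A.\,V.~Bolsinov and P.~Zhang \cite{BZ}. We record them as in \cite{Kozlov}:
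\begin{itemize}
\item a Kronecker block of size $2k-1$ has \textbf{Kronecker index} $k$;
\item the Jordan blocks with a given eigenvalue form a \textbf{Jordan tuple} $J(2n_1,\dots,2n_s)$, where $n_1\ge\dots\ge n_s$. The tuple has a \textbf{unique maximum} if $s=1$ or $n_1>n_2$.
\end{itemize}
The following question appears in \cite[Section 5.2]{BMMT}; see also \cite{BIT}.

\begin{question}\label{Q}
What are the JK invariants of the Borel and the parabolic subalgebras of simple Lie algebras?
\end{question}

Semisimple Lie algebras, $\mathfrak{aff}(n)$ and the triangular matrices are treated in \cite{BZ}, and the Borel subalgebras of the other classical series by K.\,S.~Vorushilov \cite{Vor}. If a Lie algebra has no proper semi-invariants and its invariants form a polynomial ring, then its Kronecker indices are the degrees of the generators \cite{BZ,JS}. This does not apply to a proper parabolic subalgebra, whose only polynomial invariants are the constants. We prove the following.

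\begin{enumerate}
\item (Polynomial case) If the semi-invariants of an algebraic Lie algebra generate a polynomial ring, then the degrees and weights of the generators determine the Kronecker indices (Theorem~\ref{T:Poly}).
\item (Borel subalgebras) We list the JK invariants in all types (Theorem~\ref{T:Borel}).
\item (Types $A$ and $C$) We find the JK invariants of all parabolic subalgebras. Every Jordan tuple is $J(2)$ (Theorem~\ref{T:AC}).
\item (Types $B$ and $D$) We find the JK invariants of all parabolic subalgebras, with no assumption on the ring of semi-invariants (Theorem~\ref{T:BD}).
\end{enumerate}
We do not settle all parabolic subalgebras of the five exceptional algebras; see Section~\ref{S:Open}.

The main idea comes from I.\,K.~Kozlov's work on the realization of JK invariants \cite{Kozlov}. He studies the roots of semi-invariants on a generic line, and asks whether their differentials lie in the core of the pencil. If they do not, Turiel's theorems force a unique maximum in the Jordan tuple. On the other hand, linear semi-invariants with linearly dependent weights combine into a Kronecker block \cite[Section 3]{Kozlov}. We show that this dichotomy, applied to semi-invariants of any degree, governs parabolic subalgebras. We also use results of F.~Fauquant-Millet and A.~Joseph on semi-invariants.

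Everything is over $\CC$, and $t_+=\max(t,0)$.

\section{Basic definitions}

\subsection{Kernel bundle}

Fix a generic pair $(x,a)$. We call $y=\mu x+\lambda a$, where $z=(\mu:\lambda)\in\mathbb{P}^1$, a \textbf{generic line}. It misses any given cone of codimension at least $2$. The \textbf{kernel bundle} is
\[ \cK=\Ker\bigl(\cA_y:\g\otimes\cO(-1)\to\g^*\otimes\cO\bigr). \]
Its fibres $\cK_z\subset\g$ span the \textbf{core} of the pencil.

The kernel of a Kronecker block of index $k$ is spanned by a vector whose non-zero coordinates are, up to sign, the $k$ monomials of degree $k-1$ in $\mu,\lambda$. Hence the normal form of the pencil gives the following.

\begin{lemma}\label{L:K}
Let $k_1,k_2,\dots$ be the Kronecker indices of $\g$.
\begin{enumerate}
\item $\cK\cong\bigoplus_l\cO(-k_l)$. Thus the numbers $h^0(\cK(n-1))=\sum_l(n-k_l)_+$, $n\geq 1$, determine the indices.
\item The intersection of the core with $\Ker\cA_y$ is $\cK_z$.
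\item The restriction map $\g^*\oplus\g^*=H^0(\g^*\otimes\cO(1))\to H^0(\cK^*)$ is surjective.
\end{enumerate}
\end{lemma}

We regard $\g^*\oplus\g^*$ in the last item as the space of variations of the line.

\subsection{Eigenvalues and the core}

The \textbf{fundamental semi-invariant} $p_\g$ is the greatest common divisor of the principal Pfaffians of $\cA_y$ of order $\dim\g-\ind\g$. The eigenvalues of the pencil correspond to the roots of $p_\g$ on the line. A root with Jordan tuple $J(2n_1,\dots,2n_s)$ has multiplicity $n_1+\dots+n_s$.

\begin{lemma}[I.\,K.~Kozlov, \cite{Kozlov}]\label{L:Kozlov}
Let $z$ be a root of an irreducible factor $f$ of $p_\g$. If $df(y)\notin\cK_z$, then the Jordan tuple at $z$ has a unique maximum.
\end{lemma}

Indeed, the differential of the eigenvalue is a non-zero multiple of $df(y)$ and lies in $\Ker\cA_y$ \cite[Sections 6.2.2 and 9.2.1]{Kozlov}. If the maximum is not unique, this differential also lies in the core \cite[Section 6.2.1]{Kozlov}. It then lies in $\cK_z$ by Lemma~\ref{L:K}.

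\subsection{Semi-invariants}

From now on $\g$ is algebraic. A polynomial $f$ on $\g^*$ is a \textbf{semi-invariant} of weight $\chi_f\in\g^*$ if $\{\xi,f\}=\chi_f(\xi)f$ for all $\xi\in\g$. The semi-invariants span a ring $\Sy(\g)$. Let $\Lambda\subset\g^*$ be the span of their weights, and let $\g_\Lambda\subset\g$ be its annihilator. It is known (\cite{BGR}, \cite[Proposition 3.1]{OV}, see also \cite[Section 2]{FM}) that:
\begin{itemize}
\item $\Sy(\g)$ is the ring of invariants of $\g_\Lambda$;
\item its transcendence degree is $r=\ind\g_\Lambda$;
\item $\ind\g=r-\dim\Lambda$.
\end{itemize}
Let $\cK_\Lambda$ and $p_\Lambda$ be the kernel bundle and the fundamental semi-invariant of $\g_\Lambda$. A homogeneous semi-invariant $f$ gives a map $df:\cO(-\deg f)\to\cK_\Lambda$. Define
\begin{equation}\label{E:w}
w:\cK_\Lambda\to\Lambda\otimes\cO,\qquad w(v)=\cA_y(\,\cdot\,,v),\qquad\text{so that}\qquad w(df)=f\chi_f .
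\end{equation}

\begin{lemma}\label{L:w}
\begin{enumerate}
\item $\cK=\Ker w$.
\item At every point $z$, the order of $p_\g$ is the order of $p_\Lambda$ plus the length of $\operatorname{Coker}w$.
\item Suppose that the differentials of semi-invariants $f_1,\dots,f_r$ form a frame of $\cK_\Lambda$ at a root $z$ of $f_1$, and that $\chi_{f_1}$ is not in the span of the other weights. Then $z$ is an eigenvalue, and its Jordan tuple has a unique maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{E:w}, $w$ is generically surjective. So $\Ker w$ is a subbundle of rank $r-\dim\Lambda=\ind\g$. It is contained in $\cK$, hence equal to it.

2. Work over the local ring at $z$. Extend a basis of $\cK$ by a set $C$ to a basis of $\cK_\Lambda$, then by $D$ to a basis of $\g_\Lambda$, and then by $T$ to a basis of $\g$. Up to units, $p_\Lambda$ is the Pfaffian of $\cA_y$ on $D$, and $p_\g$ is its Pfaffian on $C\cup D\cup T$. The vectors of $C$ pair only with those of $T$, through the square matrix of $w|_C$. Hence $p_\g=\det(w|_C)\,p_\Lambda$ up to a unit.

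3. The map $w$ is not surjective at $z$, so $z$ is an eigenvalue. By \eqref{E:w}, local sections of $\Ker w$ have no $df_1$-component. Thus $df_1\notin\cK_z$, and Lemma~\ref{L:Kozlov} applies.
\end{proof}

The next lemma follows the arguments used for the sum rule in \cite{JS}.

\begin{lemma}\label{L:Jac}
Let $f_1,\dots,f_r$ be algebraically independent semi-invariants, and let $I$ be the greatest common divisor of the coefficients of $df_1\wedge\dots\wedge df_r$.
\begin{enumerate}
\item The weight of $p_\Lambda$ is $\tr\ad-\sum_j\chi_{f_j}+\chi_I$.
\item Let $P$ be a product of some of the $f_j$ (possibly $P=1$). If $\Sy(\g)\subset\CC[f_1,\dots,f_r,P^{-1}]$, then every irreducible factor of $I$ divides $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Contract the highest non-zero power of the Poisson tensor of $\g_\Lambda$ with a volume element. The result is an $r$-vector of weight $\tr\ad$, and the greatest common divisor of its coefficients is $p_\Lambda$. It represents the same $r$-plane as $df_1\wedge\dots\wedge df_r$. After division by $p_\Lambda$ and $I$ respectively, these two $r$-vectors differ by a constant factor.

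2. Let $h$ be an irreducible factor of $I$ that does not divide $P$. It is a semi-invariant, so $h=H(f_1,\dots,f_r)$ with $H$ in the localized polynomial ring. An invariant of $\g_\Lambda$ that vanishes on $\{h=0\}$ is $h$ times another invariant. Therefore $(f_1,\dots,f_r)$ maps $\{h=0\}$ dominantly to the hypersurface $\{H=0\}$, and so has generic rank $r-1$ on $\{h=0\}$. The conormal $dh$ is also a combination of the $df_j$. Hence the $df_j$ are independent at a generic point of $\{h=0\}$, a contradiction.
\end{proof}

\section{Polynomial case}

\begin{theorem}\label{T:Poly}
Let $\g$ be algebraic, and let $\Sy(\g)$ be freely generated by homogeneous semi-invariants $f_1,\dots,f_r$ with weights $\chi_1,\dots,\chi_r$. For $E\subset\{1,\dots,r\}$, let $\nu(E)$ be the dimension of the space of linear relations among the $\chi_j$, $j\in E$.
\begin{enumerate}
\item The Kronecker indices $k_l$ of $\g$ are given by
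\begin{equation}\label{E:Main}
\sum_l(n-k_l)_+=\max_E\Bigl(n\,\nu(E)-\sum_{j\in E}\deg f_j\Bigr),\qquad n\ge1 .
\end{equation}
\item Call $f_j$ \textbf{isolated} if $\chi_j$ is not in the span of the other weights. Then $p_\g$ is $p_\Lambda$ times the product of the isolated generators. The Jordan tuple at a root of an isolated generator has a unique maximum.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Jac}, the $df_j$ identify $\cK_\Lambda$ with $\bigoplus\cO(-\deg f_j)$. By Lemma~\ref{L:K}(3) for $\g_\Lambda$, the restrictions of the $f_j$ to the line form a generic tuple of binary forms of these degrees. So their roots are distinct points in general position.

At a root of $f_j$, the cokernel of $w$ has length $1$ if $f_j$ is isolated, and length $0$ otherwise. Lemma~\ref{L:w} gives the second statement.

Let $\mathcal R\subset\CC^r$ be the space of relations among all the weights. The sections of $\cK(n-1)$ are the sums $\sum_j u_j\,df_j/f_j$ such that
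\[ u\in \mathcal R\otimes H^0(\cO(n-1)),\qquad u_j(z)=0\ \text{ for each root $z$ of $f_j$}. \]
As $z$ varies, the functionals $u\mapsto u_j(z)$ span the subspace $U_j=e_j^*|_{\mathcal R}\otimes H^0(\cO(n-1))^*$, where $e_j^*$ is the $j$-th coordinate.

We use the defect form of Rado's theorem \cite{Rado}. If one vector is picked from each of $q$ given sets of vectors, then the largest possible rank is
\[ \min_{T\subset\{1,\dots,q\}}\bigl(\text{rank of the union of the sets indexed by }T\;+\;q-|T|\bigr). \]
Our roots are generic, so our conditions attain this largest rank. Once $T$ contains one root of $f_j$, we may add the others. So the rank is
\[ \min_E\Bigl(\dim\sum_{j\notin E}U_j+\sum_{j\in E}\deg f_j\Bigr),\qquad\text{where}\quad \dim\sum_{j\notin E}U_j=n\bigl(\dim \mathcal R-\nu(E)\bigr). \]
Subtracting it from $n\dim \mathcal R$ gives \eqref{E:Main}.
\end{proof}

\section{Borel subalgebras. Types $A$ and $C$}

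Consider a simple Lie algebra with simple roots $\pi$ and fundamental weights $\varpi_\alpha$. Let $\mathbf j=-w_0$, where $w_0$ is the longest element of the Weyl group.

\subsection{Borel subalgebras}

For a Borel subalgebra $\mathfrak b$, the ring $\Sy(\mathfrak b)$ has the following free generators (\cite{Joseph77}, with the tables corrected in \cite{FJ}):
\begin{itemize}
\item for each $\alpha=\mathbf j\alpha$, one generator $f_\alpha$, of weight $\varpi_\alpha$ or $2\varpi_\alpha$;
\item for each pair $\alpha\ne\mathbf j\alpha$, two generators of weight $\varpi_\alpha+\varpi_{\mathbf j\alpha}$, whose degrees are consecutive numbers $e_\alpha$ and $e_\alpha+1$.
\end{itemize}

\begin{theorem}\label{T:Borel}
The Kronecker indices of $\mathfrak b$ are the numbers $2e_\alpha+1$, one for each pair $\alpha\neq\mathbf j\alpha$. Each $f_\alpha$ contributes $\deg f_\alpha$ Jordan tuples. They are $J(2)$ if its weight is $2\varpi_\alpha$, and $J(4)$ if its weight is $\varpi_\alpha$. There are no other blocks.
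\end{theorem}

\begin{proof}
The indices come from \eqref{E:Main}, and the isolated generators are the $f_\alpha$. We have $\tr\ad=2\sum\varpi_\alpha$. By Lemma~\ref{L:Jac}, $p_\Lambda$ has the same weight as the product of those $f_\alpha$ whose weight is $\varpi_\alpha$. No other monomial in the generators has this weight. Hence these $f_\alpha$ occur in $p_{\mathfrak b}$ twice, and the remaining $f_\alpha$ once. At a double root, Theorem~\ref{T:Poly} excludes $J(2,2)$.
\end{proof}

The classical types were known \cite{BZ,Vor}. In the exceptional types we get:
\begin{center}
\begin{tabular}{l|ccccc}
 & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
number of tuples $J(2)$ & 2 & 12 & 6 & 21 & 36\\
number of tuples $J(4)$ & 1 & 1 & 1 & 7 & 14\\
Kronecker indices & -- & -- & 5, 9 & -- & --
\end{tabular}
\end{center}

\subsection{Parabolic subalgebras}\label{S:FJ}

Let $\p\supset\mathfrak b$ correspond to $\pi'\subsetneq\pi$. Let $w_0'$ and $\varpi'_\alpha$ be the longest element and the fundamental weights for $\pi'$. Put $\mathbf i=-w_0'$ on $\pi'$. For $\alpha\notin\pi'$, let $\mathbf i\alpha$ be the first of the roots $\mathbf j(\mathbf{ij})^t\alpha$, $t\geq0$, that is not in $\pi'$. We use the following facts from \cite{FJ,FJ08,Joseph07}, which are collected in \cite[Sections 2.3 and 4]{FM}.

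\begin{enumerate}
\item[(F1)] The semi-invariants of $\p$ of weight $0$ are the constants.
\item[(F2)] The transcendence degree of $\Sy(\p)$ is the number of orbits of $\mathbf{ij}$ on $\pi$.
\item[(F3)] In types $A$ and $C$, the ring $\Sy(\p)$ is freely generated by semi-invariants $f_\Gamma$, one for each orbit $\Gamma$, with
\[ \chi_\Gamma=\sum_{\alpha\in\Gamma}(\varpi_\alpha+\varpi_{\mathbf j\alpha})-\sum_{\alpha\in\Gamma\cap\pi'}(\varpi'_\alpha+\varpi'_{\mathbf i\alpha}),\qquad \deg f_\Gamma=\sum_{\alpha\in\Gamma}e(\alpha)+\sum_{\alpha\in\Gamma\cap\pi'}e'(\alpha), \]
except that for each pair $\Gamma\ne\mathbf j\Gamma$ one of the two degrees is larger by $1$. For the $u$-th node of a diagram, $e=\min(u,l+1-u)$ in type $A_l$ and $e=u$ in type $C_l$. The number $e'$ is defined in the same way in the components of $\pi'$.
\end{enumerate}

\begin{theorem}\label{T:AC}
In types $A$ and $C$, the Kronecker indices of $\p$ are given by \eqref{E:Main} with the data \textup{(F3)}. All Jordan tuples are $J(2)$, and their number is the total degree of the isolated generators.
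\end{theorem}

\begin{proof}
We have $\sum\chi_\Gamma=2\sum\varpi_\alpha-2\sum\varpi'_\alpha=\tr\ad$. By Lemma~\ref{L:Jac} and (F1), $p_\Lambda$ is constant. Now apply Theorem~\ref{T:Poly}.
\end{proof}

\begin{example}
Take the blocks $(2,1,2)$ in $\mathfrak{sl}_5$, so that $\dim\p=16$. The generators have degrees $2,3,4$ and proportional weights. The right-hand side of \eqref{E:Main} is $\max(0,n-5,2n-9)$. So the Kronecker indices are $4$ and $5$, and there are no Jordan blocks.
\end{example}

\section{Types $B$ and $D$}

Let $V=\CC^N$, $N\ge5$, carry a nondegenerate symmetric form $B$. A proper parabolic subalgebra $\p\subset\mathfrak{so}(V)$ is the stabilizer of an isotropic flag $V_1\subset\dots\subset V_k$, with dimensions $0=d_0<d_1<\dots<d_k$. Let $o_i\in\{0,1\}$ be the parity of $d_i$, and put
\[ a_i=d_i-d_{i-1},\qquad m=N-2d_k,\qquad \hat d_i=d_i+o_i,\qquad \hat m=m-o_k . \]
If $m=0$, we assume $a_k\ge2$, since otherwise $V_k$ can be omitted.

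Put $\sigma_i=d_i/2$ for even $d_i$, and $\sigma_i=d_i+1$ for odd $d_i$. Form the following lists of numbers.
\begin{itemize}
\item For $i\le k$, the list $G_i$ consists of $\hat d_{i-1}+\hat d_i+2j$ for $1\le j\le n_i=(a_i-o_{i-1}-o_i)/2$. If $o_{i-1}=o_i=1$, it also contains $(\hat d_{i-1}+\hat d_i)/2$.
\item The list $G_{k+1}$ consists of $\hat d_k+2j$ for $1\le j<\hat m/2$. If $\hat m$ is even and positive, it also contains $(\hat d_k+\hat m)/2$.
\end{itemize}
Then make a correction at the end of the flag, if one of these cases occurs.
\begin{enumerate}
\item[(C1)] $o_k=1$, $m=1$. Halve $\sigma_k$.
\item[(C2)] $o_k=1$, $m=0$. Remove the smallest entry of $G_k$ and take it as the new $\sigma_k$. Move the other entries to $G_{k+1}$.
\item[(C3)] $o_k=0$, and either $o_{k-1}=0$, $m\ge1$, or $o_{k-1}=1$, $m=0$. Subtract $\sigma_k$ from the entry of $G_k$ with $j=1$.
\item[(C4)] $o_k=o_{k-1}=0$, $m=0$, $a_k\ge4$. Subtract $\sigma_k$ from the entries of $G_k$ with $j=1,2$.
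\item[(C5)] $o_k=o_{k-1}=0$, $m=0$, $a_k=2$. Subtract $2\sigma_k$ from the only entry of $G_k$.
\end{enumerate}
Let $G$ be the disjoint union of the lists, and let $\delta_f$ be the value of an entry $f\in G$. For $1\le i\le k$ put $N_i=G_i\sqcup G_{i+1}$, except that $N_k=\emptyset$ in case (C5). An index $1\le i\le k-1$ is called
\begin{itemize}
\item \textbf{linked} if $(o_{i-1},o_i,o_{i+1})=(0,0,0)$, and then $L_i\subset N_i$ denotes the pair of entries with $j=1$;
\item \textbf{singular} if $(o_{i-1},o_i,o_{i+1})=(1,0,1)$.
\end{itemize}
A \textbf{distribution} places $\sigma_i$ chips of value $+1$ on the entries of each non-empty $N_i$. For each linked $i$, it also places $\sigma_i$ chips of value $-1$ on the entries of $L_i$. Let $D_f$ be $\delta_f$ plus the total value of the chips on $f$. A distribution is \textbf{optimal} if it minimizes $\sum_f D_f^2$.

\begin{theorem}\label{T:BD}
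\begin{enumerate}
\item The Kronecker indices of $\p$ are the numbers $D_f$, $f\in G$, for any optimal distribution.
\item Each $i=1,\dots,k$ contributes either $\sigma_i$ equal Jordan tuples or none, according to the table below. There are no other Jordan tuples.
\begin{center}
\begin{tabular}{l|cc}
 & $N_i=\emptyset$ & $N_i\ne\emptyset$\\ \hline
$i$ singular & $J(4)$ & $J(2)$\\
$i$ not singular & $J(2)$ & none
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{example}
For the flag $(2,4,6)$ in $\CC^{13}$ we have $\sigma=(1,2,3)$ and $\delta=(4,8,9)$. The indices $1$ and $2$ are linked. The Kronecker indices are $5,9,10$, and $9+17+19=45=\dim\p$.

For the flag $(1,4,5)$ in $\CC^{11}$ we have $\sigma=(2,2,3)$ and $G=G_2=\{8\}$. We get the Kronecker index $12$ and five tuples $J(2)$, and $23+10=33=\dim\p$.
\end{example}

To prove the theorem, we construct frames of $\cK_\Lambda$ at all points of the line (Sections~\ref{S:Basic} and~\ref{S:Div}). We then apply Lemma~\ref{L:w} (Sections~\ref{S:Jord} and~\ref{S:Kron}).

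\subsection{Basic semi-invariants}\label{S:Basic}

Write $V=V_k\oplus M\oplus V_k^*$, and choose a basis $e_1,\dots,e_{d_k}$ adapted to the flag. The space $\p^*$ is the quotient of $\mathfrak{so}(V)$ by the nilradical of $\p$. Let $X$ represent $y\in\p^*$, and let $Y:V_k\to V_k$ and $Z:V_k\to M$ be the corresponding components of $X$. The skew form $\Omega=B(X\cdot,\cdot)$ on $V_k\oplus M$ depends only on $y$. The operator $Y$ is defined up to operators that send each $V_i$ to $V_{i-1}$.

On $V_k$ consider the forms $\omega=\Omega|_{V_k}$ and
\begin{equation}\label{E:S}
S=B(X\cdot,X\cdot)=Z^TZ+\omega Y+(\omega Y)^T .
\end{equation}
For fixed $\Omega$, the form $S$ can be any symmetric form that agrees with $Z^TZ$ on $\Ker\omega$. Put
\[ K_i=\Ker\omega|_{V_i},\qquad A_i=\{u\in V_i\mid\omega(u,V_{i-1})=0\}\supset K_{i-1}+K_i . \]
By \eqref{E:S}, $S|_{A_i}$ depends only on $y$. Let $\tau_i$ be the trace on $V_i$, viewed as a character of $\p$. We have the following semi-invariants.

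\begin{itemize}
\item For even $d_i$, the Pfaffian $P_i=\Pf\omega|_{V_i}$ has weight $\tau_i$. We put $P_0=1$.
\item For odd $d_i$, let $v_i\in K_i$ be the vector of signed submaximal Pfaffians of $\omega|_{V_i}$. Then $Q_i=S(v_i,v_i)$ has weight $2\tau_i$. If $d_{i-1}$ is also odd, then $R_i=S(v_{i-1},v_i)$ has weight $\tau_{i-1}+\tau_i$.
\item For $i\le k$, let $\omega'$ be the matrix of $\omega$ on $V_i\times V_{i-1}$, and put
\[ \Delta_i(t)=(-1)^{d_{i-1}}\det\begin{pmatrix}(S+t\omega)|_{V_i}&\omega'\\ \omega'^T&0\end{pmatrix}=\sum_{j=0}^{n_i}\Delta_{i,j}\,t^{2(n_i-j)} . \]
Row and column operations remove the ambiguity in $Y$. The coefficients have weight $2\tau_{i-1}+2\tau_i$. For all the special forms $\omega$ used below, a coordinate complement of $A_i$ in $V_i$ pairs with $V_{i-1}$ with determinant $\pm1$, and then $\Delta_i(t)=\det(S+t\omega)|_{A_i}$.
\item The coefficients of $\Delta_{k+1}(t)=\det(\Omega+tB)|_{V_k\oplus M}=\sum_j\Delta_{k+1,j}\,t^{\hat m-2j}$ have weight $2\tau_k$. For even $\hat m$, the Pfaffian $\Pf\Omega$ has weight $\tau_k$.
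\end{itemize}

The \textbf{basic semi-invariants} are the $P_i$ ($i\ge1$), the $Q_i$, the $R_i$, the $\Delta_{i,j}$ with $i\le k$ and $j\ge1$, the $\Delta_{k+1,j}$ with $1\le j<\hat m/2$, and $\Pf\Omega$ if $\hat m$ is even and positive. There is one exception. If $d_k$ is odd and $m\le2$, we replace $Q_k=B(Zv_k,Zv_k)$ by the $m$ coordinates of $Zv_k$, taken in an isotropic basis when $m=2$.

Before the corrections, $\sigma_i$ is the degree of $P_i$ or $Q_i$, and the lists $G_i$ give the degrees of the other basic semi-invariants. The number of basic semi-invariants is
\[ k+\sum_{i=1}^k\lfloor a_i/2\rfloor+\lfloor m/2\rfloor, \]
decreased by $1$ if $N$ is even, $d_k$ is odd and $m\ne2$. This is also the number of orbits in (F2). Indeed, $\mathbf{ij}$ reverses the diagram of each factor $\mathfrak{gl}_{a_i}$ of the Levi subalgebra and fixes the other nodes, except in the case just named, where the orbits of the last two nodes merge. So there are exactly $r$ basic semi-invariants.

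\begin{lemma}\label{L:Block}
Let $\omega$ be a skew form of rank $2n$ with kernel $K$, written in a standard basis. Let $\Sigma$ be a symmetric form on $K$ of corank at most $1$. For symmetric forms $S$ extending $\Sigma$, we have
\[ \det(S+t\omega)=t^{2n}\det\Sigma+c_1t^{2n-2}+\dots+c_n , \]
and every $c\in\CC^n$ occurs. Moreover, $S$ can be chosen to depend rationally on $\Sigma$ and $c$.
\end{lemma}

\begin{proof}
The determinant is even in $t$, as one sees by transposing. Let $\omega(p_j,q_j)=1$. Put $S(q_j,p_{j+1})=1$, $S(q_j,q_j)=x_j$ and $S(\cdot,p_1)|_K=\ell$, and let the other new entries be $0$. Expanding, we get
\[ \det(S+t\omega)=t^{2n}\det\Sigma+(\ell^T\adj\Sigma\,\ell)\sum_{j=1}^n(-1)^jx_jt^{2n-2j}. \]
The factor in brackets is non-zero for generic $\ell$. If $K=0$, put $S(p_1,p_1)=-1$ instead, and this factor becomes $1$.
\end{proof}

\begin{proposition}\label{P:Loc}
Every element of $\Sy(\p)$ is a polynomial in the basic semi-invariants and the $P_i^{-1}$. The basic semi-invariants are algebraically independent.
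\end{proposition}

\begin{proof}
Let $F$ be the map given by the basic semi-invariants, with all $P_i\ne0$ in the source and in the target. We claim that $F$ has a rational section, and that its image contains the complement of a set of codimension at least $2$. By rescaling the vectors $e_{d_i}$, it suffices to treat the values $P_i=1$.

Take $\omega=e^1\wedge e^2+e^3\wedge e^4+\cdots$. Then $K_i=\langle e_{d_i}\rangle$ for odd $d_i$, and $K_i=0$ otherwise. The $A_i$ are coordinate subspaces that overlap only in these lines, and $\Ker\omega|_{A_i}=K_{i-1}\oplus K_i$.

\begin{enumerate}
\item \textit{Choice of $\Omega$.} If $d_k$ is even, take $Z=0$ and take $\Omega|_M$ in Kostant's section for $\mathfrak{so}_m$ \cite{Kostant}. If $d_k$ is odd, let $Z$ vanish on all $e_j$ except $q_0=e_{d_k}$. The case $m\le2$ is clear.

For $m\ge3$, choose hyperbolic pairs $p_j,q_j$ in $M$, $1\le j\le l=\lfloor m/2\rfloor$, and a unit vector $u$ orthogonal to them if $m$ is odd. Put $\Omega(q_{j-1},p_j)=1$, $\Omega(q_{j-1},q_j)=x_j$ and $\Omega(q_l,u)=x_0$, and let the other entries involving $M$ be $0$. Then
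\[ \Delta_{k+1}(t)=\sum_{j=1}^l\pm2x_jt^{m+1-2j}\pm x_0^2, \]
where the last term appears only for odd $m$. So $Q_k$, the basic $\Delta_{k+1,j}$ and $\Pf\Omega$ are non-zero multiples of the parameters.

\item \textit{Choice of $S$.} The entries of $S$ on $K_{i-1}\oplus K_i$ are those of $Q_{i-1},R_i,Q_i$ that are defined. This form has corank at most $1$ outside a set of values of codimension at least $2$. Lemma~\ref{L:Block} lets us prescribe the $\Delta_{i,j}$ on each $A_i$ separately. This proves the claim.

\item \textit{Conclusion.} Let $\varphi\in\Sy(\p)$, and let $h$ be its pullback by the section. By (F2), $\varphi-h\circ F$ is algebraic over $\CC(F)$. It vanishes on the section, so its minimal polynomial has zero constant term. Hence $\varphi=h\circ F$. The image of $F$ contains a generic point of every hypersurface in the target, so $h$ has no poles.\qedhere
\end{enumerate}
\end{proof}

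By Lemma~\ref{L:Jac}, the differentials of the basic semi-invariants form a frame of $\cK_\Lambda$ away from the roots of the $P_i$.

\subsection{Frames at the roots of the Pfaffians}\label{S:Div}

Let $\cF$ be the set of basic semi-invariants in which, in cases (C3)--(C5), $\Delta_{k,1}$ is replaced by
\[ g=\begin{cases}(\Delta_{k,1}-P_{k-1}^2\Delta_{k+1,1})/P_k&\text{in (C3) with }m\ge1,\\ \Delta_{k,1}/P_k&\text{in (C3) with $m=0$, and in (C4)},\\ \Delta_{k,1}/P_k^2&\text{in (C5)}.\end{cases} \]
Here $\Delta_{k+1,1}=0$ if $m=1$. For even $d_i$, we obtain $\cF_i$ from $\cF$ as follows.

\begin{itemize}
\item If $i$ is linked, let $f,f'\in\cF$ be the members that come from $\Delta_{i,1}$ and $\Delta_{i+1,1}$. Replace either one of them by
\[ \ell_i=(M_if-M_i'f')/P_i . \]
Here $M_i=P_{i+1}^2$ and $M_i'=P_{i-1}^2$, except that for $f'=g$ we multiply $M_i'$ by the denominator in the definition of $g$. Thus $\ell_i$ differs from $(P_{i+1}^2\Delta_{i,1}-P_{i-1}^2\Delta_{i+1,1})/P_i$ by a polynomial multiple of $P_i$.
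\item If $i=k$ in case (C4), replace $\Delta_{k,2}$ by $g'=(4P_{k-1}^2\Delta_{k,2}-g^2)/P_k$.
\item Otherwise put $\cF_i=\cF$.
\end{itemize}

\begin{proposition}\label{P:Frames}
The functions $g,g',\ell_i$ are polynomials. The differentials of the members of $\cF_i$ form a frame of $\cK_\Lambda$ at the roots of $P_i$.
\end{proposition}

\begin{proof}
For the second statement, it is enough to show that the members other than $P_i$ are algebraically independent on $\{P_i=0\}$. For $i<k$, the passage from $\Delta_{k,1}$ to $g$ is invertible at a generic point of this hypersurface and can be ignored.

Put $d=d_i$. In the form $e^1\wedge e^2+e^3\wedge e^4+\cdots$, replace the two terms involving $e^{d-1},\dots,e^{d+2}$ by
\[ \varepsilon\,e^{d-1}\wedge e^d+e^{d-1}\wedge e^{d+1}+e^d\wedge e^{d+2}, \]
and let $\omega^\varepsilon$ be the restriction to $V_k$. On the slice $\omega=\omega^\varepsilon$ we have $P_i=\varepsilon$, and the other Pfaffians are $\pm1$. The symplectic Gram--Schmidt process, which is triangular, brings a generic form with $P_i=0$ to $\omega^0$. So the order of a semi-invariant along $\{P_i=0\}$ is its order in $\varepsilon$ on the slice. The other Pfaffians can be rescaled independently, so we only need independence of the remaining members for $\omega=\omega^0$.

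At $\varepsilon=0$, all $A_j$ and $K_j$ are coordinate subspaces, and $K:=K_i=\langle e_{d-1},e_d\rangle$. If $a_i=1$ then $K_{i-1}=\langle e_{d-1}\rangle$. If $i<k$ and $a_{i+1}=1$, then $K_{i+1}=\langle e_d\rangle$. A step $j$ with $a_j=1$ has no basic $\Delta_{j,l}$. For $j\in\{i,i+1\}$ with $j\leq k$ and $a_j\ge2$, the rank of $\omega|_{A_j}$ has dropped by $2$. Hence
\[ \Delta_{j,1}=\det\Sigma_j,\qquad\Sigma_j=S|_{K_{j-1}\oplus K_j}, \]
where $\Sigma_j$ has size $2$ or $3$. All other basic $\Delta_{j,l}$, $j\le k$, can be prescribed by Lemma~\ref{L:Block}, provided that these $\Sigma_j$ have corank at most $1$.

\begin{enumerate}
\item \textit{Let $i<k$.} Choose the rest of $\Omega$ as in Proposition~\ref{P:Loc}, with $q_0$ spanning $K_k$ if $d_k$ is odd. The $Q_j$ and $R_j$ are, up to sign, distinct entries of $S$. A determinant $\det\Sigma_j$ of size $3$ depends on entries between $K$ and the third basis vector, and these occur in none of the other determinants, $Q_j$ or $R_j$. A determinant of size $2$ depends on $S(e_{d-1},e_d)$, which is not a $Q_j$ or an $R_j$. So we have independence unless both $\Sigma_i$ and $\Sigma_{i+1}$ have size $2$, that is, unless $i$ is linked.

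In the linked case both determinants equal $\det S|_K$, so $\ell_i$ is a polynomial. For $\varepsilon\ne0$, the first two basis vectors of $A_{i+1}$ are $e_{d-1}+\varepsilon e_{d+2}$ and $e_d-\varepsilon e_{d+1}$. Thus $\ell_i|_{\varepsilon=0}$ contains the term $-2S(e_d,e_d)S(e_{d-1},e_{d+2})$. No other member depends on $S(e_{d-1},e_{d+2})$ at $\varepsilon=0$.

\item \textit{Let $i=k$ and $m\ge1$.} By \eqref{E:S}, $S|_K=\Theta+\varepsilon T$, where $\Theta=Z^TZ|_K$ and $T$ is an arbitrary symmetric matrix. At $\varepsilon=0$, no basic semi-invariant depends on $T$, and $\Delta_{k+1,1}=\det\Theta$.

For $m\ge2$, let $Z$ map $K$ onto a nondegenerate plane and vanish on the other $e_j$. Let $\Omega|_M$ be a form $\eta$ supported on the orthogonal complement of that plane. Then $\Delta_{k+1}(t)=\det\Theta\cdot\det(\eta+t)$. So the basic $\Delta_{k+1,j}$ and $\Pf\Omega$ are independent. If $a_k=1$, they are also independent of the diagonal entry $Q_{k-1}$ of $\Theta$.

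For any $m\geq 1$, we have $\adj\Theta\neq0$ generically. If $\Sigma_k$ has size $3$, we argue as in Step 1. If it has size $2$, then $\Delta_{k,1}=\det\Theta$ at $\varepsilon=0$. So $g$ is a polynomial, and $g|_{\varepsilon=0}$ depends on $T$ through $\tr(T\adj\Theta)$.

\item \textit{Let $i=k$ and $m=0$.} Now $S|_K=\varepsilon T$. If $d_{k-1}$ is odd, let $s$ be the column $S(K,v_{k-1})$. At $\varepsilon=0$, the form $\Sigma_k$ has rank $2$ for $s\neq0$. So $g$ is a polynomial, and $g|_{\varepsilon=0}$ depends on $T$ through $-s^T\adj T\,s$.

In case (C5), $\Delta_k(t)=\varepsilon^2(t^2+\det T)$, so $g=\det T$.

In case (C4), expand the Schur complement on $K$ of $(S+t\omega)|_{A_k}$ at $t=\infty$. The off-diagonal entry of its skew part is $\varepsilon t+c/t+O(t^{-3})$ for some $c$, and its symmetric part is $\varepsilon T+O(t^{-2})$. Hence $\Delta_{k,1}=2\varepsilon c+O(\varepsilon^2)$ and $\Delta_{k,2}=c^2+O(\varepsilon)$. So $g$ and $g'$ are polynomials.

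For independence, let $S$ couple $K$ to one symplectic plane in $A_k$ by a matrix of determinant $c$. Let $S$ vanish on that plane, and let the rest of $A_k$ split off. Then
\[ \Delta_k(t)=\bigl((\varepsilon t^2+c)^2+\varepsilon^2t^2\det T\bigr)\bigl(t^{a_k-4}+h_1t^{a_k-6}+\cdots\bigr), \]
where the $h_j$ are arbitrary ($h_1=0$ if $a_k=4$). At $\varepsilon=0$ we get $g=2c$, $g'=4c(h_1-\det T)$ and $\Delta_{k,j}=c^2h_{j-2}$ for $j\ge3$. These are independent.\qedhere
\end{enumerate}
\end{proof}

\subsection{Jordan blocks}\label{S:Jord}

\begin{lemma}\label{L:pL}
Up to a constant, $p_\Lambda$ is the product of the $P_i$ over the singular indices $i$.
\end{lemma}

\begin{proof}
Put $a_{k+1}=m-1$. Put $o_{k+1}=0$ if $m\ge1$, and $o_{k+1}=-1$ if $m=0$. Summing the roots of the nilradical gives $\tr\ad=\sum(a_i+a_{i+1})\tau_i$. The weights of the basic semi-invariants add up to
\[ \tr\ad+\sum_{d_i\text{ even}}(1-o_{i-1}-o_{i+1})\tau_i . \]
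Apply Lemma~\ref{L:Jac} to the basic semi-invariants. By Proposition~\ref{P:Frames}, the order of $I$ along $\{P_i=0\}$ is the total power of $P_i$ divided out in passing to $\cF_i$. This power is $(1-o_{i-1}-o_{i+1})_+$. So $p_\Lambda$ has the same weight as the stated product.

Write the ratio of $p_\Lambda$ to this product as in Proposition~\ref{P:Loc}. A monomial of weight $0$ contains no basic semi-invariant whose weight involves a $\tau_j$ with odd $d_j$. For singular $i$, the only remaining one whose weight involves $\tau_i$ is $P_i$, so $P_i$ does not occur either. Hence the ratio is a polynomial, and it is constant by (F1).
\end{proof}

Call $s_i=P_i$ or $Q_i$ the $i$-th \textbf{pivot}. For odd $d_k$ and $m\le2$, we modify the last pivot:
\begin{itemize}
\item if $m=2$, then $s_k$ stands for the two coordinates of $Zv_k$, whose roots we take together;
\item if $m=1$, then $s_k=Zv_k$;
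\item if $m=0$, then $s_k=R_k$ when it is defined, and $s_k=\Delta_{k,1}$ otherwise.
\end{itemize}
The pivots belong to all our frames, and their weights form a basis of $\Lambda$. Their roots are simple and distinct, and $s_i$ has $\sigma_i$ roots. We identify the other members of $\cF$, or of any $\cF_i$, with the entries of $G$.

Expand the weight of such a member in the basis of pivot weights. For the frame at a root of $s_i$, the weights listed above show that the $s_i$-coordinate is non-zero exactly for the members in $N_i$. These members do not vanish at that root, because members of one frame have no common factor there. Hence $\operatorname{Coker}w$ has length $1$ at the roots of those $s_i$ for which $N_i=\emptyset$, and it is zero elsewhere.

By Lemmas~\ref{L:w}(2) and~\ref{L:pL}, the roots of $p_\p$ have the multiplicities $2,1,1,0$ required by the table in Theorem~\ref{T:BD}. At a double root, Lemma~\ref{L:w}(3) excludes $J(2,2)$. This proves the second part of the theorem.

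\subsection{Kronecker blocks}\label{S:Kron}

For $W\subset G$, put
\[ \val_n(W)=\sum_{f\in W}(n-\delta_f)-\sum_{N_i\cap W\ne\emptyset}\sigma_i+\sum_{i\text{ linked},\ L_i\subset W}\sigma_i . \]

\begin{lemma}\label{L:Chips}
Consider an optimal distribution.
\begin{enumerate}
\item For each $n$ there is a set $W$ with $\sum_f(n-D_f)_+=\val_n(W)$.
\item There is a distribution with the same numbers $D_f$ in which, for each linked $i$, all the negative chips of $i$ lie on one entry.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use the usual augmenting path argument. Draw an arrow $f\to h$ if moving one chip lowers $D_f$ by $1$ and raises $D_h$ by $1$. Let $W$ consist of the entries from which a path, possibly empty, leads to some $h$ with $D_h<n$. The arrows of a simple path use different chips. So $D_f\le n$ on $W$, since otherwise the moves along such a path would lower $\sum D_f^2$. Outside $W$ we have $D_f\ge n$.

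No arrow enters $W$. So if $N_i$ meets $W$, all positive chips of $i$ lie in $W$. If $L_i\not\subset W$, no negative chip of $i$ lies in $W$. Hence $\sum_{f\in W}(n-D_f)=\val_n(W)$.

2. Let $c^i_f$ be the total value of the chips of $i$ on $f$. Among the distributions with the given $D_f$, take one that minimizes $\sum_{i,f}(-c^i_f)_+$. Suppose that $c^i$ is negative on both entries of $L_i$. Then $c^i_h>0$ for some $h\notin L_i$. Let $f\in L_i$ be in the same list as $h$. Then $\delta_h\ge\delta_f$, and $h$ carries no negative chips.

If $c^{i'}_f>0$ for another index $i'$, move a positive chip of $i'$ from $f$ to $h$, and a positive chip of $i$ from $h$ to $f$. This contradicts our choice. Otherwise $D_f\le\delta_f-1$ and $D_h\ge\delta_h+1$, so the second move alone contradicts optimality.

Thus $c^i\ge0$ on one entry of $L_i$. The same values $c^i$ can then be obtained with all negative chips on the other entry.
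\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{T:BD}]
Take an optimal distribution as in Lemma~\ref{L:Chips}(2). By Lemmas~\ref{L:K}(1) and~\ref{L:Chips}(1), it suffices to prove that
\begin{equation}\label{E:Bounds}
\val_n(W)\le h^0(\cK(n-1))\le\sum_f(n-D_f)_+\qquad\text{for all $n$ and $W$.}
\end{equation}

\begin{enumerate}
\item \textit{Removing the pivots.} Let $\cN$ be the quotient of $\cK_\Lambda$ by the subbundle spanned by the differentials of the pivots. For $f\in G$, viewed as a member of $\cF$, let $b_f$ be the class of $df$.

In case (C4) we make one change. Choose a binary form $\phi$ of degree $\sigma_k+2$ that equals $g/(2P_{k-1}^2)$ at the roots of $P_k$, depending linearly on $g$. For $f=\Delta_{k,2}$, put $b_f=(df-\phi\,dg)/P_k$. At the roots of $P_k$, the pair $b_f,dg$ generates the same module as $dg',dg$.

By Proposition~\ref{P:Frames}, $\cN$ is obtained from $\bigoplus_f\cO(-\delta_f)b_f$ by adjoining the vector
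\begin{equation}\label{E:Link}
(M_ib_f-M'_ib_{f'})/P_i,\qquad L_i=\{f,f'\},
\end{equation}
at the roots of $P_i$, for each linked $i$. This description depends only on the restrictions of the pivots to the line. At such a root, we use the frame in which \eqref{E:Link} replaces the vector of the entry that carries the negative chips of $i$.

By Lemma~\ref{L:w}(1), $\cK$ is the subsheaf of $\cN$ given by one linear condition $w_z=0$ at each root $z$ of a pivot. For a member $f$ of the local frame, $w_z(df)$ is $f(z)$ times the coordinate of $\chi_f$ along the weight of that pivot. So at a root of $s_i$, the functional $w_z$ involves exactly the frame vectors indexed by $N_i$.

\item \textit{Lower bound.} Take the subsheaf of $\cN$ generated by the $b_f$ with $f\in W$ and by the vectors \eqref{E:Link} with $L_i\subset W$. It has rank $|W|$ and degree $-\sum_{f\in W}\delta_f+\sum_{L_i\subset W}\sigma_i$. On it, the conditions at the roots of $s_i$ are void unless $N_i$ meets $W$. Riemann--Roch gives the left inequality in \eqref{E:Bounds}.

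\item \textit{Varying the line.} Fix the restrictions of the pivots. The restrictions of the other members of $\cF$ lie in the variety $\mathcal V$ of tuples of binary forms for which the divisions defining the $\ell_i$ and $g'$ are exact. This is a vector space or, in case (C4), an affine bundle over one. Its tangent space is $H^0(\cN^*)$.

By Lemma~\ref{L:K}(3) for $\p_\Lambda$, every element of $H^0(\cN^*)$ comes from a variation of the line that fixes the pivots. So the lines with the given pivots fill a dense subset of $\mathcal V$, and we may compute $\cK$ at a generic point of $\mathcal V$.

\item \textit{Specializing the conditions.} For $N_i\ne\emptyset$, match the roots of $s_i$ with the positive chips of $i$. Let $f_z$ be the entry that carries the chip of the root $z$. We claim that, inside $\mathcal V$, all the $w_z$ can simultaneously be made to tend, up to scale, to the coordinate functionals of the entries $f_z$.

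Call an entry \emph{small} if it is some $R_j$, or if it is $\Pf\Omega$ and $d_k$ is odd. Every other entry $f$ satisfies
\[ \delta_f\ge\sum_{i:\,f\in N_i}\sigma_i+\sum_{i:\,f\in L_i}\sigma_i . \]
So we may prescribe its values at the roots of $s_i$ for $f\in N_i$, and also its first derivatives there if $f\in L_i$. The only constraint is that $M_if=M_i'f'$ at the roots of linked $P_i$. Hence the values of all $w_z$ on the frame vectors of non-small entries can be prescribed freely. This includes $f=\Delta_{k,2}$ in case (C4): we may add to it $P_ku$ for any form $u$ of degree $\delta_f$, and this changes $w_z(b_f)$ by a non-zero multiple of $u(z)$. We make these values zero for $f\ne f_z$, and arbitrarily large for $f=f_z$.

It remains to treat the sets $N_i$ that contain two small entries. One of them, $f$, has at most $\sigma_i/2$ chips of $i$. Let the other one, $f'$, vanish exactly at the corresponding roots of $s_i$, and multiply it by a constant so large that it dominates $f$ at the other roots of $s_i$. There is room for these zeros, since $\deg R_j\ge(\sigma_{j-1}+\sigma_j)/2$ and $\deg\Pf\Omega\ge\sigma_k/2$. Each list has at most one small entry, so the constants can be chosen successively along the flag. This proves the claim.

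\item \textit{Upper bound.} Let $\cK'\subset\cN$ be given by the limit conditions. By semicontinuity, $h^0(\cK(n-1))\le h^0(\cK'(n-1))$.

The pairs $L_i$ are the edges of a union of paths. So we can order $G$ in such a way that, in each $L_i$, the entry with the negative chips comes second. Filter $\cK'$ by the rational spans of the initial segments of the $b_f$. All our local frames are compatible with this filtration.

The successive quotient that corresponds to $f$ is a line bundle. Starting from $-\delta_f$, its degree goes up by $1$ for each negative chip on $f$, because of \eqref{E:Link}. It goes down by $1$ for each positive chip on $f$, because of the condition at that root. So this quotient is $\cO(-D_f)$, which gives the right inequality in \eqref{E:Bounds}.\qedhere
\end{enumerate}
\end{proof}

\section{Open problems}\label{S:Open}

What is left of Question~\ref{Q} is a finite list: the proper non-Borel parabolic subalgebras in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. The proof of Theorem~\ref{T:AC} applies to those for which the upper and lower bounds of \cite{FJ} coincide, because $\Sy(\p)$ is then polynomial with the weights $\chi_\Gamma$. We have not computed the others.

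\begin{problem}
Is there a description of the JK invariants of a parabolic subalgebra in terms of the root system, uniform in all types?
\end{problem}

Theorem~\ref{T:Poly} also applies to the biparabolic subalgebras in types $A$ and $C$, whose rings of semi-invariants are polynomial \cite{Joseph07}.

\begin{problem}
Extend Theorem~\ref{T:BD} to the biparabolic subalgebras of $\mathfrak{so}_N$.
\end{problem}

\end{document}
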